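\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Of{{\mathcal O}}
\def\Cox{{\mathcal R}}
\def\wt#1{\widetilde{#1}}
\def\Cl{\operatorname{Cl}}
\def\Pic{\operatorname{Pic}}
\def\ord{\operatorname{ord}}
\def\ddiv{\operatorname{div}}

\begin{document}
\title[Homogeneous coordinates as birational invariants]
      {Homogeneous coordinates \\ as birational invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Cox ring of any smooth projective variety $S$ is a
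birational invariant of a suitable Fano fibration $X \to S$.
It occurs as a Veronese subalgebra in the Cox ring of every log canonical
pair birational to $X$ whose log Kodaira dimension is less than $\dim S$.
This yields rationally connected varieties for which no such model is a
Mori dream space. For models with canonical singularities, we obtain
examples in every dimension from four on.
Finally, we exhibit a terminal Fano threefold that is not birational to
any smooth Mori dream space.
\end{abstract}

\maketitle

\section*{Introduction}

Homogeneous coordinates are most useful when finitely many of them suffice.
Berchtold and Hausen~\cite{BH} attach a multigraded homogeneous coordinate
ring to a large class of varieties and recover varieties and their
morphisms from it.
For a normal projective variety $Y$ with finitely generated divisor class
group, the ring in question is now taken to be the {\em Cox ring}
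$$
\Cox(Y) \; = \; \bigoplus_{[D] \in \Cl(Y)} H^{0}(Y,D),
$$
see~\cite{ADHL}.
If it is finitely generated, then $Y$ is called a {\em Mori dream space},
after Hu and Keel~\cite{HK}; we do not require $\QQ$-factoriality.

Blowing up easily destroys finite generation, and one may ask whether a
better choice of the birational model restores it.
The natural test case is that of rationally connected varieties.
Varieties of Fano type are Mori dream spaces~\cite{BCHM}, and
Cascini and Gongyo~\cite[Question~5.2]{CG} asked if every rationally
connected variety is birational to one of Fano type.
Krylov~\cite{Kr} gave counterexamples, see also Koll\'ar~\cite{Ko}, and
raised the same question for Mori dream spaces.
Using hypersurfaces studied by Ottem~\cite{Ot}, Fontanari and
Martinelli~\cite{FM} found a rationally connected variety that is not
birational to a Mori dream space with {\em terminal\/} singularities.

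The present article shows that the obstruction is universal:
{\em any\/} Cox ring of a smooth projective variety can be made to persist
under birational modifications.
It persists even on log canonical models, provided their Kodaira
dimension is small.
Our first main result is the following, see Theorem~\ref{main} and
Corollaries~\ref{iff} and~\ref{torelli}. The ground field is~$\CC$.

\begin{introthm}
Let $S$ be a smooth projective variety of dimension $d \ge 1$ with finitely
generated Picard group. There is a smooth projective variety $X$
with a morphism $X \to S$ having Fano fibres such that the following holds.
\begin{enumerate}
\item If $(Y,\Delta)$ is a projective log canonical pair with $Y$ birational
  to $X$ and $\kappa(K_{Y}+\Delta) < d$, then $\Cox(S)$ is a Veronese
  subalgebra of $\Cox(Y)$.
\item Some $Y$ as in~(1) is a Mori dream space if and only if $S$ is one.
\item The function field of $X$ determines the graded ring $\Cox(S)$.
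\end{enumerate}
\end{introthm}

The hypothesis of~(1) is satisfied whenever $Y$ has canonical singularities,
and by every log canonical pair with $-(K_{Y}+\Delta)$ pseudoeffective.
In particular, it covers terminal models, models of Fano type and
log canonical Calabi--Yau pairs at the same time.
Taking for $S$ a suitable rational surface, we obtain
rationally connected varieties in all dimensions $\ge 8$ such that every
log canonical Mori dream model has $\kappa(K_{Y}+\Delta) \ge 2$.
Moreover, in a smooth family of rationally connected varieties,
the members having a smooth Mori dream model can form a countable
dense set, see Corollary~\ref{family}.

The fibrations we use are those of Pukhlikov~\cite{Pu2}. We also take from
there the idea of blowing up the base and applying inversion of adjunction.
His rigidity theorem recovers the base up to birational equivalence,
which says nothing about its Cox ring.
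The new point is that no prime divisor of the base can disappear.
We prove this by identifying its valuation as an essential valuation of a
graded Krull ring, see Section~\ref{section1}.

For canonical singularities, fibres of dimension two are enough.
Twisting a single del Pezzo surface of degree one gives the second
main result, see Theorem~\ref{dpthm} and Corollary~\ref{dimfour}:

\begin{introthm}
For every $n \ge 4$ there is a rationally connected variety of dimension~$n$
that is not birational to any Mori dream space with canonical singularities.
\end{introthm}

The last section concerns smooth models.
Here the obstruction appears already in dimension three, which is optimal,
because rationally connected curves and surfaces are rational.
The example is itself a Mori dream space, see Theorem~\ref{fano}:

\begin{introthm}
A general hypersurface of degree six in $\PP(1,1,1,2,2)$ is a terminal
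Fano threefold that is not birational to any smooth Mori dream space.
\end{introthm}

So, even for Fano threefolds, resolution of singularities cannot be
carried out among Mori dream spaces, nor can it be repaired by a further
birational map.
All our results impose conditions on the models.
We do not decide Krylov's question for arbitrary singularities,
see Remarks~\ref{needed} and~\ref{open}.

\tableofcontents

\section{Contractions and Veronese subalgebras}\label{section1}

Varieties are irreducible and defined over $\CC$.
A {\em model\/} of a variety is a normal projective variety with the same
function field.
In a pair $(Y,\Delta)$, the $\QQ$-divisor $\Delta$ is effective and
$K_{Y}+\Delta$ is $\QQ$-Cartier; for singularities of pairs we refer
to~\cite{KM}.
For a $\QQ$-divisor $D$ on a normal variety $Y$, we regard $H^{0}(Y,D)$
as the space of rational functions $\varphi$ with $\ddiv(\varphi)+D \ge 0$.

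By a {\em valuation\/} of $\CC(Y)$ we mean a positive rational multiple
$v = c \ord_{E}$, where $E$ is a prime divisor on some model of $Y$.
If $K_{Y}$ is $\QQ$-Cartier, then $a_{Y}(E)$ denotes the {\em log\/}
discrepancy, which is one for $E \subset Y$, and we set
$a_{Y}(v) := c\, a_{Y}(E)$.

Let $f \colon Y \dashrightarrow S$ be a dominant rational map from a normal
projective variety to a smooth projective one.
A valuation $v$, or a prime divisor, is {\em horizontal\/} if it is trivial
on $\CC(S)$, and {\em vertical\/} otherwise.
In the second case it restricts to $r \ord_{T}$ for a prime divisor $T$ on
some model of $S$, and we say that it {\em lies over\/}~$T$.
We write $a_{S}(v) := r\, a_{S}(T)$ and $v(N) := r \ord_{T}(N)$ for
$\QQ$-divisors $N$ on $S$. For horizontal $v$, we set $v(N) := 0$.
Since $f$ is defined in codimension one, we have the pullback
$f^{*}N = \sum_{E \subset Y} \ord_{E}(N) E$.

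This section provides a criterion for $\Cox(S)$ to be a
{\em Veronese subalgebra\/} of $\Cox(Y)$, that is, the sum of the
homogeneous parts with degrees in a subgroup.
Veronese subalgebras of finitely generated algebras are finitely generated,
see~\cite[Section~1.1.2]{ADHL}.

\begin{defi}
We call $f \colon Y \dashrightarrow S$ a {\em contraction\/} if it has the
following properties:
\begin{itemize}
\item[(C1)] every rational function on $Y$ without horizontal poles belongs
  to $\CC(S)$,
\item[(C2)] over every prime divisor of $S$ there lies a prime divisor
  of $Y$.
\end{itemize}
\end{defi}

\begin{lemma}\label{veronese}
Let $f \colon Y \dashrightarrow S$ be a contraction, and let $\Cl(Y)$ be
finitely generated. Then $f^{*} \colon \Pic(S) \to \Cl(Y)$ is injective,
and $\Cox(S)$ is the Veronese subalgebra of $\Cox(Y)$ belonging to its image.
\end{lemma}

\begin{proof}
Let $N$ be a divisor on $S$ and $0 \ne \varphi \in H^{0}(Y,f^{*}N)$.
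By~(C1), we have $\varphi \in \CC(S)$.
The pullback of $\ddiv(\varphi)+N$ is effective, so by~(C2) this
divisor is effective itself. Thus $H^{0}(Y,f^{*}N) = H^{0}(S,N)$.
If $f^{*}N$ is principal, then both $N$ and $-N$ have nonzero sections, and
hence $N$ is principal.
The assertion follows by using pullbacks to represent the classes in the
image of $f^{*}$.
\end{proof}

We shall meet $f$ in the following situation.
There is a morphism $\pi \colon X \to S$ with $X$ normal projective and
$\pi_{*}\Of_{X} = \Of_{S}$, the variety $Y$ is a model of $X$, and $f$ is
induced by $\pi$. We then fix a smooth model $W$ with morphisms
$$
p \colon W \to Y, \qquad q \colon W \to X, \qquad
h := \pi \circ q \colon W \to S.
$$
Canonical divisors on $W$, $X$ and $Y$ are chosen compatibly.

\begin{prop}\label{criterion}
Suppose that there is a relation of $\QQ$-divisors
$$
p^{*}P + Z \; \sim_{\QQ} \; h^{*}A + G,
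$$
where $P$ is $\QQ$-Cartier on $Y$, the divisor $Z$ is effective and
$p$-exceptional, $A$ is ample on $S$, and $G$ is effective with
$q_{*}G$ vertical.
\begin{enumerate}
\item The map $f \colon Y \dashrightarrow S$ satisfies~{\rm (C1)}.
\item Let $T \subset S$ be a prime divisor. If some prime divisor of $W$
  over $T$ is not a component of $G$, then some prime divisor of $Y$
  lies over $T$.
\end{enumerate}
\end{prop}

\begin{proof}
Passing to a multiple, we may assume that $G$ is integral and that $A$ is an
effective very ample divisor, which in~(2) does not contain $T$.
Set $D_{W} := h^{*}A+G$ and $D := p_{*}D_{W}$.
Then $D$ is effective and $\QQ$-Cartier, and $D_{W} = p^{*}D+Z$.
For $j \ge 0$, this gives
$$
H^{0}(S,jA) \; \subset \; H^{0}(W,jD_{W}) \; = \; H^{0}(Y,jD) \; =: \; R_{j}.
$$
Since $q_{*}D_{W}$ is vertical, the elements of $R_{j}$ have no poles on the
generic fibre of $\pi$. Hence $R_{j} \subset \CC(S)$.

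Let $\varphi \in \CC(Y)$ have only vertical poles.
For large $j$ there is a nonzero $\psi \in H^{0}(S,jA)$ such that
$f^{*}(\ddiv(\psi)+jA)$ bounds the polar divisor of $\varphi$.
Then $\psi$ and $\varphi\psi$ belong to $R_{j}$, and~(1) follows.

For~(2), consider the graded ring $R := \bigoplus_{j \ge 0} R_{j}t^{j}$.
As $A$ is very ample, its field of fractions is $\CC(S)(t)$.
Every vertical prime divisor $E \subset Y$, with coefficient $d_{E}$ in $D$,
defines a discrete valuation of this field by
$$
\nu_{E}\Bigl(\sum \varphi_{j}t^{j}\Bigr)
\; := \; \min_{j} \, \bigl(\ord_{E}(\varphi_{j}) + jd_{E}\bigr).
$$
The ring $R$ is the intersection of the valuation rings of the $\nu_{E}$ and
the localizations of $\CC(S)[t]$ at its maximal ideals.
Any nonzero element is a unit in all but finitely many of these rings.
So they form a defining family of the Krull ring $R$.

By assumption, $D_{W}$ has coefficient zero at a prime divisor over $T$.
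Therefore $R \subset \Of_{S,T}[t]$.
Let $\mathfrak{p}$ be the kernel of the restriction $R \to \CC(T)[t]$.
The image contains the restriction of $H^{0}(S,A)t$, and thus has
transcendence degree $\dim S$ over~$\CC$. This is one less than that of $R$.
Dividing a domain of finite transcendence degree by a nonzero prime ideal
lowers the transcendence degree, so $\mathfrak{p}$ has height one.

The localization of a Krull ring at a prime of height one occurs in every
defining family, see~\cite[Theorem~12.3]{Ma}.
In particular, $R_{\mathfrak{p}}$ is a valuation ring.
It is dominated by, and hence equal to, the ring of the Gauss extension of
$\ord_{T}$ to $\CC(S)(t)$.
This ring does not contain $\CC(S)$, so it belongs to some $\nu_{E}$.
The corresponding $E \subset Y$ lies over $T$.
\end{proof}

\section{Fibrations in double spaces}\label{section2}

Here we introduce the varieties of the first main result and estimate
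discrepancies on them.
A {\em double space\/} is a double cover $F \to \PP^{M}$ branched along a
hypersurface of degree $2M$.
Let $\mathcal{W}$ be the projective space of these hypersurfaces.
We quote two results of Pukhlikov.
The first is~\cite[Theorem~2]{Pu2}. The second is from~\cite{Pu1},
see also~\cite[Section~3]{Kr}.

\begin{thm}[Pukhlikov]\label{pukhlikov}
Let $M \ge 5$.
\begin{enumerate}
\item There is an open set $\mathcal{W}_{\rm reg} \subset \mathcal{W}$, with
  complement of codimension at least $(M-4)(M-1)/2$, such that every
  corresponding double space $F$ is a factorial terminal Fano variety with
  $\Pic(F) = \ZZ K_{F}$, and $(F,D)$ is log canonical for every effective
  $D \sim_{\QQ} -K_{F}$.
\item For a general double space $F$, the pair $(F,D)$ is canonical for
  every effective $D \sim_{\QQ} -K_{F}$.
\end{enumerate}
\end{thm}

\begin{constr}\label{doubleconstr}
Let $S$ be a smooth projective variety of dimension $d \ge 1$.
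Choose $M \ge 5$ with $(M-4)(M-1)/2 > d$ and a very ample divisor $A$ on $S$.
Set $L := (d+2)A$, and take a general element
$$
b \; \in \; H^{0}(\PP^{M},\Of(2M)) \otimes H^{0}(S,2L).
$$
Let $X \to \PP^{M} \times S$ be the double cover $w^{2} = b$, let
$\pi \colon X \to S$ be the projection, and let $\xi$ be the pullback of a
hyperplane of $\PP^{M}$.
\end{constr}

By Bertini's theorem, $X$ is smooth.
We may view $b$ as a general section of a globally generated vector bundle
on $S$. For dimension reasons, it defines a morphism
$S \to \mathcal{W}_{\rm reg}$.
Thus every fibre of $\pi$ is as in Theorem~\ref{pukhlikov}~(1), and a
general one is as in Theorem~\ref{pukhlikov}~(2).
All fibres are integral with class group $\ZZ\xi$, so
\begin{equation}\label{picard}
\Pic(X) = \ZZ\xi \oplus \pi^{*}\Pic(S),
\qquad
K_{X} \sim -\xi + \pi^{*}(K_{S}+L).
\end{equation}
The {\em degree\/} of a $\QQ$-divisor on $X$ is the coefficient of $\xi$ in
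its class.
In terms of the coordinates $x_{0},\ldots,x_{M}$ on $\PP^{M}$, every section
of $k\xi+\pi^{*}N$ has a unique expansion
\begin{equation}\label{expansion}
\sum_{|\alpha| = k} c_{\alpha}x^{\alpha}
+ \sum_{|\beta| = k-M} c'_{\beta}\, w x^{\beta},
\qquad
c_{\alpha} \in H^{0}(S,N), \quad c'_{\beta} \in H^{0}(S,N-L).
\end{equation}
It vanishes on a fibre $\pi^{-1}(s)$ exactly when all its coefficients
vanish at $s$.
If $\Pic(S)$ is finitely generated, then we read off
\begin{equation}\label{coxring}
\Cox(X) \; \cong \; \Cox(S)[x_{0},\ldots,x_{M},w] / \langle w^{2}-b \rangle.
\end{equation}

We use inversion of adjunction in the following form.

\begin{lemma}\label{inversion}
Let $\mathcal{X} \to U$ be a flat morphism of varieties with $U$ smooth and
with irreducible normal Gorenstein fibres.
Let $T \subset U$ be a smooth divisor with inverse image $\mathcal{X}_{T}$,
and let $F$ be the fibre over a point $s \in T$.
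Let $D$ be an effective $\QQ$-Cartier divisor on $\mathcal{X}$ not
containing $F$. If $(F,D|_{F})$ is log canonical at $x$, then
$(\mathcal{X},\mathcal{X}_{T}+D)$ is log canonical near $x$.
\end{lemma}

\begin{proof}
Near $s$, choose a complete flag of smooth subvarieties
$\{s\} \subset \ldots \subset T \subset U$.
Their inverse images are normal and Gorenstein, and each is a Cartier
divisor in the next one. Apply Kawakita's theorem~\cite{Ka} at each step.
\end{proof}

\begin{lemma}\label{estimate}
Let $X$ be as in Construction~\ref{doubleconstr}.
Let $D$ be an effective $\QQ$-divisor of degree one on $X$ with only
horizontal components, and let $T \subset S$ be a prime divisor.
\begin{enumerate}
\item Every horizontal prime divisor $E$ that is exceptional over $X$
  satisfies the inequality $a_{X}(E) - \ord_{E}(D) \ge 1$.
\item There is an effective $\QQ$-divisor $N$ on $S$, not containing $T$,
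  such that $D \sim_{\QQ} \xi + \pi^{*}N$ and every vertical valuation $v$
  satisfies
  $$ a_{X}(v) - v(D) + v(N) \; \ge \; a_{S}(v). $$
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), restrict a resolution containing $E$ to a general fibre and use
Theorem~\ref{pukhlikov}~(2).

For~(2), write $kD$ as the zero divisor of a section $\sigma$, expanded as
in~(\ref{expansion}).
Since $\pi^{-1}(T)$ is not a component of $D$, some coefficient does not
vanish along $T$. Let $kN$ be its zero divisor, to which we add a general
member of $|L|$ if the coefficient is one of the $c'_{\beta}$.
Then $D \sim_{\QQ} \xi+\pi^{*}N$.

Let $v$ restrict to $r\ord_{T'}$, where $T'$ is a prime divisor on a smooth
model $S' \to S$.
Choose an open set $U \subset S'$ meeting $T'$ in a smooth divisor with
equation $u$, and set $X' := X \times_{S} U$.
Let $e$ be the least order of a coefficient of $\sigma$ along $T'$.
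Then $e \le k \ord_{T'}(N)$, and $\sigma/u^{e}$ defines an effective divisor
$kD'$ on $X'$, which does not contain the fibre $F$ over a general point
of $T'$.

The pair $(F,D'|_{F})$ is log canonical by Theorem~\ref{pukhlikov}~(1).
By Lemma~\ref{inversion}, the pair $(X',X'_{T'}+D')$ is log canonical over
the generic point of $T'$. This means $a_{X'}(v) - v(D') \ge r$.
The relative canonical sheaf commutes with base change, so
$$
a_{X}(v) = a_{X'}(v) + r\bigl(a_{S}(T')-1\bigr),
\qquad
v(D) = v(D') + re/k \le v(D') + v(N).
$$
Together, these give the desired inequality.
\end{proof}

The second ingredient is a supply of forms on $S$ having a pole along a
given divisor and nowhere else, not even after blowing up.
The twist needed for this does not depend on the divisor.

\begin{lemma}\label{theta}
Let $S$ and $A$ be as in Construction~\ref{doubleconstr}.
\begin{enumerate}
\item There is an effective divisor $\Theta_{0} \sim K_{S}+(d+1)A$.
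\item For every prime divisor $T \subset S$ there is a divisor
  $\Theta_{T} \sim K_{S}+(d+1)A$ with $\ord_{T}(\Theta_{T}) = -1$ and
  $$ a_{S}(T') + \ord_{T'}(\Theta_{T}) \; \ge \; 1 $$
  for all prime divisors $T'$ on models of $S$ with
  $\ord_{T'} \ne \ord_{T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Theta_{0}$, take the ramification divisor of a finite map
$S \to \PP^{d}$ given by sections of $A$.

For~(2), let $S' \to S$ be a smooth model on which the strict transform $V$
of $T$ is smooth, and denote the pullbacks of $A$ again by $A$.
Sections of $A$ give a generically finite morphism $V \to \PP^{d-1}$.
Hence $K_{V}+dA$, and then also $K_{V}+(d+1)A$, has a nonzero section.
By Kawamata--Viehweg vanishing, $H^{1}(S',K_{S'}+(d+1)A) = 0$.
So the section is the residue of some
$$ \omega \; \in \; H^{0}(S',K_{S'}+V+(d+1)A). $$
This twisted $d$-form has a simple pole along $V$.
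As $V$ is smooth, $(S',V)$ is canonical, and $\omega$ is regular
along every other prime divisor on any model.
Let $\Theta_{T}$ be the divisor of $\omega$ on $S$.
The order of $\omega$ along $T'$ is $\ord_{T'}(\Theta_{T})+a_{S}(T')-1$,
and the assertion follows.
\end{proof}

\section{The homogeneous coordinate ring of the base}\label{section3}

We now prove the first main result.
Throughout this section, $\pi \colon X \to S$ arises from
Construction~\ref{doubleconstr}.

\begin{thm}\label{main}
Let $(Y,\Delta)$ be a log canonical pair such that $Y$ is a model of $X$
and $\kappa(K_{Y}+\Delta) < d$.
Then $f \colon Y \dashrightarrow S$ is a contraction.
In particular, if $\Pic(S)$ is finitely generated, then $\Cox(S)$ is a
Veronese subalgebra of $\Cox(Y)$.
\end{thm}

\begin{proof}
Fix $W$, $p$, $q$ and $h$ as in Section~\ref{section1}, and a prime divisor
$T \subset S$.
Let $\Gamma$ be the sum of the strict transform of $\Delta$ and all
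$p$-exceptional prime divisors. Log canonicity gives
\begin{equation}\label{lcrel}
K_{W}+\Gamma \; = \; p^{*}(K_{Y}+\Delta) + Z
\end{equation}
with $Z$ effective and $p$-exceptional.

We begin with a computation for an arbitrary effective $\QQ$-divisor
$\Omega = \sum m_{E}E$ on $W$ such that $q_{*}\Omega$ has degree one.
Let $D$ be the horizontal part of $q_{*}\Omega$, take $N$ as in
Lemma~\ref{estimate}, and let $\Theta$ be one of the divisors
$\Theta_{0}$, $\Theta_{T}$ of Lemma~\ref{theta}. Set
$$
G \; := \; K_{W}+\Omega - q^{*}(K_{X}+D) + h^{*}(N+\Theta).
$$
By~(\ref{picard}), we have $K_{X}+D \sim_{\QQ} \pi^{*}(A+\Theta+N)$, and hence
\begin{equation}\label{keyrel}
K_{W}+\Omega \; \sim_{\QQ} \; h^{*}A+G.
\end{equation}
The coefficient of $G$ at a prime divisor $E$ with valuation
$v = \ord_{E}$ is
$$
g_{E} \; = \; m_{E} - 1 + a_{X}(v) - v(D) + v(N) + v(\Theta).
$$
If $E$ is horizontal and not $q$-exceptional, then $g_{E}=0$.
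Thus $q_{*}G$ is vertical.
If $E$ is horizontal and $q$-exceptional, then $g_{E} \ge 0$ by
Lemma~\ref{estimate}~(1).
If $v$ restricts to $r\ord_{T'}$, then $r \ge 1$, and
Lemma~\ref{estimate}~(2) gives
\begin{equation}\label{vertcoeff}
g_{E} \; \ge \; m_{E} - 1 + r\bigl(a_{S}(T')+\ord_{T'}(\Theta)\bigr).
\end{equation}
For $\Theta = \Theta_{0}$, we conclude that $G$ is effective.
For $\Theta = \Theta_{T}$, we obtain $g_{E} \ge m_{E}-1$ if $E$ lies
over $T$, and $g_{E} \ge 0$ otherwise.

Next we show that the degree $\gamma$ of $q_{*}\Gamma$ is less than one.
Otherwise, apply the computation to $\Omega := \Gamma/\gamma \le \Gamma$
and $\Theta_{0}$.
It shows that $K_{W}+\Gamma$ is $\QQ$-linearly equivalent to the sum of
$h^{*}A$ and an effective divisor. By~(\ref{lcrel}), this implies
$\kappa(K_{Y}+\Delta) \ge d$, contrary to the assumption.

Let $H$ be a general very ample divisor on $Y$. Then $p^{*}H$ has no
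$p$-exceptional component. Moreover, $q_{*}p^{*}H$ is big and therefore of
positive degree. So there is a rational $\lambda > 0$ such that the
computation applies to $\Omega := \Gamma + \lambda p^{*}H$.
Relations~(\ref{lcrel}) and~(\ref{keyrel}) now read
\begin{equation}\label{finalrel}
p^{*}(K_{Y}+\Delta+\lambda H) + Z \; \sim_{\QQ} \; h^{*}A+G.
\end{equation}
With $\Theta = \Theta_{0}$, Proposition~\ref{criterion}~(1) yields~(C1).

To obtain~(C2), suppose that no prime divisor of $Y$ lies over $T$.
Then every prime divisor $E \subset W$ over $T$ is $p$-exceptional, and thus
has $m_{E}=1$. Consequently, $G$ is effective for $\Theta = \Theta_{T}$ as well.
For the strict transform $E$ of $\pi^{-1}(T)$, we have
$$
m_{E} = a_{X}(v) = 1, \qquad v(D) = v(N) = 0, \qquad v(\Theta_{T}) = -1,
$$
so $g_{E}=0$.
Proposition~\ref{criterion}~(2) provides a prime divisor of $Y$ over $T$,
a contradiction.

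Finite generation of the class group is a birational invariant of normal
varieties. So the last assertion follows from~(\ref{picard}) and
Lemma~\ref{veronese}.
\end{proof}

As $X$ is uniruled, every model $Y$ with canonical singularities has
$\kappa(K_{Y}) = -\infty$. Thus the theorem applies to all of these with
$\Delta = 0$, and in particular to $X$ itself.
Combining it with~(\ref{coxring}), we obtain:

\begin{coro}\label{iff}
Let $\Pic(S)$ be finitely generated. Then the following statements are
equivalent:
\begin{enumerate}
\item $S$ is a Mori dream space.
\item $X$ is a Mori dream space.
\item Some model $Y$ of $X$ is a Mori dream space and carries a log
  canonical pair $(Y,\Delta)$ with $\kappa(K_{Y}+\Delta) < d$. \qed
\end{enumerate}
\end{coro}

For example, let $S_{0}$ be the blow-up of $\PP^{2}$ at the nine base points
of a general pencil of cubics. It contains infinitely many $(-1)$-curves, so
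it is not a Mori dream space.
For $S = S_{0}$ we may take any $M \ge 6$. The resulting variety $X$ has
dimension $M+2$, it is rationally connected by~\cite{GHS}, and it has no
model as in~(3).

The ring $\Cox(S)$ can even be recovered from the function field:

\begin{coro}\label{torelli}
Let $X \to S$ and $X' \to S'$ arise from Construction~\ref{doubleconstr}.
Every birational map $X \dashrightarrow X'$ induces a birational map
$S \dashrightarrow S'$ that is an isomorphism in codimension one.
In particular, if $\Pic(S)$ is finitely generated, then $\Cox(S)$ and
$\Cox(S')$ are isomorphic as graded rings.
\end{coro}

\begin{proof}
Identify the function fields of $X$ and $X'$, and fix a smooth model $Y$ and
a general very ample divisor $H$ on it.
Consider~(\ref{finalrel}) with $\Delta=0$ and $\Theta = \Theta_{0}$.
The proof of Proposition~\ref{criterion} shows that the quotients of sections
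of multiples of $K_{Y}+\lambda H$ generate the field $\CC(S)$.
In particular, $K_{Y}+\lambda H$ is $\QQ$-linearly equivalent to an effective
divisor and is not big.
As $H$ is ample, at most one number $\lambda$ has this property.
The same description applies to $\CC(S')$, and hence $\CC(S) = \CC(S')$.

Over every prime divisor of $S$ there lies a prime divisor of $X'$, by
Theorem~\ref{main}.
Every vertical prime divisor of $X'$ lies over a prime divisor of $S'$,
because $X' \to S'$ is flat.
By symmetry, the prime divisors of $S$ and $S'$ define the same valuations.
\end{proof}

\begin{coro}\label{family}
There is a smooth projective family $(X_{t})_{t \in U}$ of rationally
connected varieties of dimension eight over a nonempty Zariski open set
$U \subset \CC^{*}$ such that $X_{t}$ is birational to a smooth Mori dream
space if and only if $t$ is a root of unity.
\end{coro}

\begin{proof}
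Lee and Nagaoka~\cite{LN} give a smooth projective family of rational
surfaces $S_{t}$, $t \in \CC^{*}$, such that $S_{t}$ is a Mori dream space
exactly when $t$ is a root of unity.
Fix a relatively very ample divisor and set $M=6$.
For general $t$, a section $b$ as in Construction~\ref{doubleconstr}
extends from $S_{t}$ to the whole family.
The conditions used on $b$ are open, so they hold over an open set $U$.
Now apply Corollary~\ref{iff}.
\end{proof}

\begin{rem}\label{needed}
Some hypothesis on $Y$ is necessary in Theorem~\ref{main}.
For $S = S_{0}$, the section $b$ also defines a normal double cover $Y$ of
$\PP^{M} \times \PP^{2}$. Outside a subset of codimension two, $Y$ is
isomorphic to the part of $X$ over the complement of the nine exceptional
curves. Hence $\Cl(Y) = \ZZ^{2}$, and $\Cox(Y)$ is a finitely generated
hypersurface ring as in~(\ref{coxring}).
\end{rem}

\section{Fibrations in del Pezzo surfaces}\label{section4}

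In this section we restrict to models with canonical singularities and
lower the fibre dimension to two.
The fibre is the surface $F \subset \PP(1,1,2,3)$ below, which comes with an
automorphism $g$:
$$
F \colon \; w^{2} = z^{3} + (x^{4}+y^{4})z + x^{3}y^{3},
\qquad
g(x,y,z,w) := (ix,-iy,z,w).
$$

The discriminant $4(x^{4}+y^{4})^{3}+27x^{6}y^{6}$ has twelve distinct zeros
on $\PP^{1}$, none of them with $xy=0$.
Indeed, in terms of $u = x^{2}/y^{2}+y^{2}/x^{2}$ they are given by
$4u^{3}+27=0$, whose three roots differ from $\pm 2$.
Thus $F$ is a smooth del Pezzo surface of degree one, every member of
$|-K_{F}|$ is irreducible and at worst nodal, and the members $x=0$ and $y=0$
are smooth.

The square $g^{2}$ is the Bertini involution $w \mapsto -w$.
So $g$ has order four, and every $g$-invariant class in $\Pic(F)$ is a
multiple of $K_{F}$.
The fixed points of $g$ lie on the two curves $x=0$ and $y=0$.
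There are only finitely many, because $g^{2}$ acts nontrivially on both.
The next lemma is well known, compare~\cite{Ch}.

\begin{lemma}\label{alpha}
Let $D \sim_{\QQ} -K_{F}$ be effective. Then $(F,D)$ is log canonical, and $D$
has multiplicity at most one at every fixed point of $g$.
\end{lemma}

\begin{proof}
Given a point $P$, choose $C \in |-K_{F}|$ through $P$, and write
$D = cC+D'$, where $D'$ is effective and does not contain $C$.
Then $\operatorname{mult}_{P}(D') \le D' \cdot C = 1-c$.
So $D$ is a convex combination of $C$ and a divisor of multiplicity at
most one at $P$. Both define log canonical pairs at $P$.
If $P$ is fixed by $g$, then we can take $C$ smooth and obtain
$\operatorname{mult}_{P}(D) \le 1$.
\end{proof}

\begin{constr}\label{dpconstr}
Let $S$ be a smooth projective variety of dimension $d \ge 2$.
Choose a very ample divisor $L$ such that $A := K_{S}+L$ is very ample,
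and a smooth $B \in |4L|$.
Let $\varrho \colon \wt{S} \to S$ be the associated cyclic cover of degree
four, and write $\varrho^{*}B = 4\wt{B}$.
Let $g$ act on $\wt{S}$ as a generator of the covering group, and set
$$
\wt{X} := F \times \wt{S}, \qquad X := \wt{X}/\langle g \rangle.
$$
We denote the quotient map by $\vartheta \colon \wt{X} \to X$ and the
projection by $\pi \colon X \to S$.
\end{constr}

Explicitly, if $b \in \CC(S)$ has divisor $B-4L$, then the generic fibre
of $\pi$ has the affine equation
$$
w^{2} \; = \; z^{3} + (bx^{4}+b^{-1})z + x^{3}.
$$

The variety $X$ is normal and $\QQ$-factorial, $\vartheta$ is \'etale in
codimension one, and $K_{\wt{S}} = \varrho^{*}(K_{S}+\frac{3}{4}B)$.
Let $\wt{v}$ be an extension of a vertical valuation $v$ from $\CC(X)$ to
$\CC(\wt{X})$, taken without rescaling. The ramification formula,
as in the proof of~\cite[Prop.~5.20]{KM}, gives
\begin{equation}\label{ramif}
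a_{\wt{X}}(\wt{v}) = a_{X}(v),
\qquad
a_{\wt{S}}(\wt{v}) = a_{S}(v) - \tfrac{3}{4}v(B).
\end{equation}

\begin{thm}\label{dpthm}
Let $X \to S$ arise from Construction~\ref{dpconstr}, and let $Y$ be a model
of $X$ with canonical singularities.
Then $f \colon Y \dashrightarrow S$ is a contraction.
\end{thm}

\begin{proof}
Fix $W$, $p$, $q$ and $h$ as in Section~\ref{section1}, and a prime divisor
$T \ne B$ of $S$.
Let $H$ be a general member of a very ample linear system on $Y$.
Then $q_{*}p^{*}H$ is a horizontal prime divisor with strict transform
$p^{*}H$.
We have $\Pic(\wt{X}) = \Pic(F) \oplus \Pic(\wt{S})$, and the first
component of the class of $\vartheta^{*}q_{*}p^{*}H$ is $g$-invariant.
So it equals $-kK_{F}$ with $k>0$. Set
$$
D := \tfrac{1}{k}\, q_{*}p^{*}H, \qquad \wt{D} := \vartheta^{*}D.
$$
We need three estimates.

The first concerns horizontal divisors.
On a general fibre of $\pi$, the divisor $kD$ cuts out a general member of a
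subsystem of $|-kK_{F}|$ without fixed components.
It is smooth outside the base points. At a base point its multiplicity is at
most $k$, because two members have intersection number $k^{2}$.
A $\QQ$-divisor with all multiplicities at most one on a smooth surface
defines a canonical pair.
So every horizontal $q$-exceptional prime divisor $E$ satisfies
\begin{equation}\label{dphor}
a_{X}(E) - \ord_{E}(D) \; \ge \; 1.
\end{equation}

The second estimate holds for all vertical valuations.
The divisor $k\wt{D}$ is defined by a tensor in
$H^{0}(F,-kK_{F}) \otimes H^{0}(\wt{S},\mathcal{N})$ for some line bundle
$\mathcal{N}$.
Applying a general linear form to the first factor gives a section of
$\mathcal{N}$; let $k\wt{N}$ be its zero divisor.
Since $\wt{D}$ has no vertical component, $\wt{N}$ contains no component of
$\varrho^{-1}(T)$.
The proof of Lemma~\ref{estimate}~(2), with Lemma~\ref{alpha} in place of
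Theorem~\ref{pukhlikov}, applies to $\wt{X} \to \wt{S}$ and gives
$$
a_{\wt{X}}(\wt{v}) - \wt{v}(\wt{D}) + \wt{v}(\wt{N})
\; \ge \; a_{\wt{S}}(\wt{v})
$$
for all vertical $\wt{v}$.
Set $N := \frac{1}{4}\varrho_{*}\wt{N}$. Then $N$ does not contain $T$, and
$\varrho^{*}N$ is the average of the four translates of $\wt{N}$.
Averaging over the translates of an extension $\wt{v}$ of $v$ and
using~(\ref{ramif}), we get
\begin{equation}\label{dpvert}
a_{X}(v) - v(D) + v(N) \; \ge \; a_{S}(v) - \tfrac{3}{4}v(B).
\end{equation}
Moreover, $K_{\wt{X}}+\wt{D}$ is $\QQ$-linearly equivalent to the pullback of
$K_{\wt{S}}+\wt{N}$. Pushing forward to $X$, we find
\begin{equation}\label{dpclass}
K_{X}+D \; \sim_{\QQ} \; \pi^{*}(K_{S}+\tfrac{3}{4}B+N)
\; \sim_{\QQ} \; \pi^{*}(A+\tfrac{1}{2}B+N).
\end{equation}

The third estimate improves~(\ref{dpvert}) in the case that $v = \ord_{E}$
restricts exactly to $\ord_{B}$. We claim that then
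\begin{equation}\label{dpspecial}
a_{X}(v) - v(D) \; \ge \; \tfrac{1}{2}.
\end{equation}
Indeed, $\wt{v}(\wt{B}) = 1/4$, so $\wt{v}$ is totally ramified over $v$.
Its value group is $\frac{1}{4}\ZZ$, it is $g$-invariant, and $g$ acts
trivially on its residue field.
Therefore the centre of $\wt{v}$ on $\wt{X}$ is pointwise fixed.
As it dominates $\wt{B}$, it equals $\{P\} \times \wt{B}$ for a fixed point
$P \in F$.
Let $D_{s}$ be the restriction of $\wt{D}$ to the fibre over a general
$s \in \wt{B}$.
By Lemma~\ref{alpha}, there is a smooth curve $C \subset F$ through $P$ whose
local intersection number with $D_{s}$ at $P$ is at most one.
By inversion of adjunction, $(F,C+D_{s})$ is log canonical at $P$.
By Lemma~\ref{inversion}, the pair
$$
\bigl(\wt{X},\; F \times \wt{B} + C \times \wt{S} + \wt{D}\bigr)
$$
is log canonical near $(P,s)$. The first two summands contain the centre of
$\wt{v}$, so each has value at least $1/4$. This proves~(\ref{dpspecial}).

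Now consider the $\QQ$-divisor
$$
G \; := \; K_{W} + \tfrac{1}{k}p^{*}H - q^{*}(K_{X}+D) + h^{*}(N+\tfrac{1}{2}B).
$$
Then $q_{*}G$ is vertical, and the horizontal coefficients of $G$ are
nonnegative by~(\ref{dphor}).
For a vertical $E$ and $v = \ord_{E}$, the coefficient is
$$
g_{E} \; = \; a_{X}(v) - 1 - v(D) + v(N) + \tfrac{1}{2}v(B)
\; \ge \; a_{S}(v) - \tfrac{1}{4}v(B) - 1,
$$
by~(\ref{dpvert}).
Here $a_{S}(v)$ is a positive integer, and $v(B) \le a_{S}(v)$, because $B$
is smooth. If $a_{S}(v) \ge 2$, we obtain $g_{E} > 0$.
If $a_{S}(v)=1$, then $v$ restricts exactly to $\ord_{T'}$ for a prime
divisor $T' \subset S$. For $T' \ne B$, the above bound gives $g_{E} \ge 0$,
and for $T'=B$ this follows from~(\ref{dpspecial}).
Thus $G$ is effective. Its coefficient at the strict transform of
$\pi^{-1}(T)$ is zero.

Since $Y$ is canonical, $Z := K_{W}-p^{*}K_{Y}$ is effective and
$p$-exceptional. By~(\ref{dpclass}),
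$$
p^{*}(K_{Y}+\tfrac{1}{k}H) + Z \; \sim_{\QQ} \; h^{*}A+G.
$$
Proposition~\ref{criterion} gives~(C1), and a prime divisor of $Y$ over $T$.

We still have to find a prime divisor of $Y$ over $B$.
As $K_{S}+B \sim A+3L$ is very ample, there is a $d$-form $\omega$ on $S$
with polar divisor $B$. The pair $(S,B)$ is canonical, so $\omega$ has no
other pole on any model of $S$.
Thus $h^{*}\omega$ is regular along the prime divisors of $W$ not lying
over $B$. Along those over $B$ it has a pole, the residue being a positive
multiple of the pullback of the residue of $\omega$.
If no prime divisor of $Y$ lay over $B$, then $f^{*}\omega$ would be regular
on the smooth locus of $Y$.
But on a klt variety, forms on the smooth locus extend regularly to every
resolution, see~\cite[Theorem~1.4]{GKKP}. This contradicts the poles
of $h^{*}\omega$.
\end{proof}

\begin{coro}\label{dimfour}
For every $n \ge 4$ there is a rationally connected variety of dimension $n$
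that is not birational to any Mori dream space with canonical singularities.
\end{coro}

\begin{proof}
Apply Construction~\ref{dpconstr} to $S := S_{0} \times \PP^{n-4}$, where
$S_{0}$ is the surface considered after Corollary~\ref{iff}.
Then $X$ is rationally connected by~\cite{GHS}, and $\Cox(S)$ is not finitely
generated. Theorem~\ref{dpthm} and Lemma~\ref{veronese} give the assertion.
\end{proof}

\section{A Fano threefold}\label{section5}

We close with smooth models in dimension three.
Here it is smoothness that forces divisors to appear.
Let $X \subset \PP(1,1,1,2,2)$ be a general hypersurface of degree six.
It is a $\QQ$-factorial terminal Fano threefold of Picard number one, and
hence a Mori dream space.
It belongs to the 95 families treated by Corti, Pukhlikov and
Reid~\cite{CPR}, whose main theorem says that every Mori fibre space
birational to $X$ is isomorphic to $X$.

We recall the elliptic fibration of $X$, compare~\cite{CP}.
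Let $x_{0},x_{1},x_{2}$ be the coordinates of weight one and $y,z$ those of
weight two. Modulo the $x_{j}$, the equation of $X$ is a binary cubic
$c(y,z)$ with distinct zeros.
These zeros are the three singular points of $X$. Each is of type
$\frac{1}{2}(1,1,1)$, with $x_{0},x_{1},x_{2}$ as orbifold coordinates.
Blowing them up gives a smooth threefold $X'$ with three disjoint
exceptional planes $E_{1},E_{2},E_{3}$ satisfying
$$
E_{i}|_{E_{i}} = \Of_{\PP^{2}}(-2), \qquad a_{X}(E_{i}) = \tfrac{3}{2}.
$$
The coordinates $x_{0},x_{1},x_{2}$ define a morphism $X' \to \PP^{2}$ having
the $E_{i}$ as sections.
Outside these sections, the fibres are affine cubics in $y,z$ with leading
form $c$. The generic fibre is a smooth plane cubic $C$ over the field
$\CC(\PP^{2})$.

\begin{lemma}\label{infinite}
The curve $C$ has infinitely many rational points.
\end{lemma}

\begin{proof}
The cubics with leading form $c$ form an affine space of dimension six, in
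which the reducible ones have dimension four.
The six remaining coefficients in the equation of $X$ are general forms in
the $x_{j}$, of degrees $2$, $4$ and $6$.
So all but finitely many fibres of $X' \to \PP^{2}$ are integral.
As all fibres are curves, every vertical divisor of $X'$ is a pullback
from $\PP^{2}$.

Suppose that $m(E_{1}-E_{2})$ restricts to a principal divisor on $C$.
Then it is linearly equivalent on $X'$ to the pullback of some
$\Of_{\PP^{2}}(e)$. Restricting to $E_{3}$ gives $e=0$, and then restricting
to $E_{1}$ gives $m=0$.
So the rational points of $C$ defined by $E_{1}$ and $E_{2}$ differ by an
element of infinite order.
\end{proof}

\begin{thm}\label{fano}
No smooth projective variety birational to $X$ has a finitely generated
Cox ring.
\end{thm}

\begin{proof}
Let $Y$ be such a variety. It is uniruled, so the minimal model program
leads from $Y$ to a Mori fibre space, which is isomorphic to $X$.
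We identify the function fields by means of the resulting map
$Y \dashrightarrow X$. This map is a composition of divisorial contractions
and flips. Hence every prime divisor of $X$ is a prime divisor of $Y$, and
$$
a_{Y}(E_{i}) \; \le \; a_{X}(E_{i}) \; = \; \tfrac{3}{2}
$$
by~\cite[Lemma~3.38]{KM}.
Divisors that are exceptional over a smooth variety have log discrepancy at
least two. So the $E_{i}$ are prime divisors of $Y$ as well.

Consequently, the valuation of every closed point of $C$ comes from a prime
divisor of $Y$. Forgetting all other prime divisors defines a homomorphism
$\Cl(Y) \to \Pic(C)$, which maps the monoid of effective classes of $Y$ onto
that of $C$.
If $\Cox(Y)$ were finitely generated, then so would be both monoids.
However, distinct rational points of $C$ have distinct classes.
These have degree one, so each belongs to every system of generators.
This contradicts Lemma~\ref{infinite}.
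\end{proof}

Together with Corollary~\ref{dimfour}, this settles the smooth case in all
dimensions:

\begin{coro}
Every rationally connected variety of dimension $n$ is birational to a
smooth Mori dream space if and only if $n \le 2$. \qed
\end{coro}

\begin{rem}\label{open}
Two cases between our results are not decided here.
One is whether every rationally connected threefold has a Mori dream model
with canonical singularities.
The other is whether the bound on $\kappa(K_{Y}+\Delta)$ in
Corollary~\ref{iff} can be dropped.
That bound enters the proof of Theorem~\ref{main} only through the inequality
$\gamma < 1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface:
Cox rings. Cambridge University Press, 2015.

\bibitem{BH} F.~Berchtold, J.~Hausen:
Homogeneous coordinates for algebraic varieties.
J. Algebra 266 (2003), 636--670.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan:
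Existence of minimal models for varieties of log general type.
J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{CG} P.~Cascini, Y.~Gongyo:
On the anti-canonical ring and varieties of Fano type. arXiv:1306.4689.

\bibitem{Ch} I.~Cheltsov:
Log canonical thresholds of del Pezzo surfaces.
Geom. Funct. Anal. 18 (2008), 1118--1144.

\bibitem{CP} I.~Cheltsov, J.~Park:
Weighted Fano threefold hypersurfaces.
J. Reine Angew. Math. 600 (2006), 81--116.

\bibitem{CPR} A.~Corti, A.~Pukhlikov, M.~Reid:
Fano 3-fold hypersurfaces. In: Explicit birational geometry of 3-folds,
London Math. Soc. Lecture Note Ser. 281 (2000), 175--258.

\bibitem{FM} C.~Fontanari, D.~Martinelli:
A remark on rationally connected varieties and Mori dream spaces.
arXiv:1706.05200.

\bibitem{GHS} T.~Graber, J.~Harris, J.~Starr:
Families of rationally connected varieties.
J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem{GKKP} D.~Greb, S.~Kebekus, S.~Kov\'acs, T.~Peternell:
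Differential forms on log canonical spaces.
Publ. Math. IH\'ES 114 (2011), 87--169.

\bibitem{HK} Y.~Hu, S.~Keel:
Mori dream spaces and GIT. Michigan Math. J. 48 (2000), 331--348.

\bibitem{Ka} M.~Kawakita:
Inversion of adjunction on log canonicity.
Invent. Math. 167 (2007), 129--133.

\bibitem{Ko} J.~Koll\'ar:
Conic bundles that are not birational to numerical Calabi--Yau pairs.
\'Epijournal G\'eom. Alg\'ebrique 1 (2017).

\bibitem{KM} J.~Koll\'ar, S.~Mori:
Birational geometry of algebraic varieties. Cambridge University Press, 1998.

\bibitem{Kr} I.~Krylov:
Rationally connected non-Fano type varieties.
Eur. J. Math. 4 (2018); arXiv:1406.3752.

\bibitem{LN} D.-W.~Lee, M.~Nagaoka:
Mori dream fibers and the geometric generic fiber. arXiv:2609.17103.

\bibitem{Ma} H.~Matsumura:
Commutative ring theory. Cambridge University Press, 1986.

\bibitem{Ot} J.~C.~Ottem:
Birational geometry of hypersurfaces in products of projective spaces.
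Math. Z. 280 (2015), 135--148.

\bibitem{Pu1} A.~V.~Pukhlikov:
Birational geometry of Fano direct products.
Izv. Math. 69 (2005), 1225--1255.

\bibitem{Pu2} A.~V.~Pukhlikov:
Birationally rigid Fano fibre spaces. II.
Izv. Math. 79 (2015); arXiv:1407.0687.

\end{thebibliography}
\end{document}
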